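\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\Or}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[The asymmetric shortest queue has no closed form]{On the non-existence of closed forms for the asymmetric shortest queue and for piecewise homogeneous Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two processes in a wedge made of two sectors with different dynamics: the join-the-shortest-queue model with dedicated arrivals, and reflected Brownian motion whose drift and covariance change across a ray. The kernel method leads to vector boundary value problems for such models. We prove that generically they cannot be solved in closed form. Under an explicit non-resonance condition, the stationary generating function (or Laplace transform) is either rational or satisfies no algebraic differential equation, even with coefficients built from arbitrary meromorphic functions by quadratures, compositions and algebraic operations. For the queue, the second alternative holds for almost all rates. The proof exhibits two loops along which analytic continuation acts by explicit $2\times2$ matrices with non-constant eigenvalues and no common eigenvector.
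\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}
The kernel method of Fayolle, Iasnogorodski and Malyshev \cite{FIM} computes the stationary distribution of a homogeneous random walk with small steps in a quadrant. A functional equation is restricted to the zero set of its kernel, and the resulting scalar boundary value problem (BVP) is solved by contour integrals. For reflected Brownian motion in a convex wedge this programme is complete \cite{BF,FR}, and the algebraic nature of the solution has been classified \cite{DM,BEFHR}. The method has also been applied to non-convex wedges \cite{FFR,FFR2} and to the half-plane \cite{Fl}; see the survey \cite{Fr}.

The next class of models is obtained by cutting the wedge into two sectors, each with its own dynamics. The standard example is the two-server \emph{join the shortest queue} (JSQ) model. When every customer chooses the shorter queue, the generating functions are meromorphic and explicitly known, both for identical servers \cite{Ki,FM,AWZ1} and for different ones \cite{AWZ2,Co}; see also \cite[Chap.~10]{FIM}. When each server has in addition a dedicated stream of customers, the kernels have genus one. Foley and McDonald \cite{FoM} obtained stability conditions and asymptotics for this model, Kurkova and Suhov \cite{KS} applied the kernel method to its symmetric version, and Turner \cite{Tu} derived a Brownian limit. To our knowledge, no solution of the asymmetric version has been found.

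Fayolle, Franceschi and Raschel \cite{FFR} proposed to study Brownian motions which are homogeneous in each of two glued cones, with the asymmetric Brownian JSQ model as a target. They reduced the three-quarter plane, seen as such a model, to a vector BVP, and asked whether it can be solved in closed form. They also noticed that their two kernels have the same branch points. We shall see that this coincidence is essential.

\begin{quote}
\textit{The purpose of this article is to prove that, for generic parameters, neither the asymmetric JSQ model nor its Brownian analogues can be solved in closed form.}
\end{quote}

Differential transcendence in the usual sense would not express this, because the solved homogeneous models are themselves differentially transcendental in general \cite{BEFHR}. We need a class of functions wide enough to contain the known solutions.

\begin{defn}\label{def:cf}
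A meromorphic germ $f$ is \emph{solvable} if there is a countable set $\mathcal Z\subset\C$, not containing its base point, such that:
\begin{itemize}
\item $f$ can be continued meromorphically along every path avoiding $\mathcal Z$;
\item the fundamental group of $\C\setminus\mathcal Z$ has a finite descending chain of subgroups, each normal in the previous one with abelian or finite quotient, whose last member fixes $f$.
\end{itemize}
A function \emph{has a closed form} if one of its germs satisfies $P(f,f',\dots,f^{(n)})=0$ for some non-zero polynomial $P$ with solvable coefficients.
\end{defn}

Solvable germs come from Khovanskii's topological Galois theory. By \cite[Thm.~11]{Kh}, they include everything obtained from arbitrary meromorphic functions on $\C$ (elliptic functions, Gamma and double sine functions, infinite products) by repeated arithmetic operations, compositions, differentiations, integrations and solutions of algebraic equations. A Cauchy integral changes by a branch of its density whenever the variable crosses the contour. It is therefore solvable if the density has a solvable monodromy group, as happens in scalar BVPs. Definition~\ref{def:cf} allows us to solve arbitrary algebraic differential equations on top of these operations.

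\subsection{Main results}
In the JSQ model, server $i\in\{1,2\}$ works at rate $\nu_i$ and receives dedicated customers at rate $\lambda_i$. Further customers arrive at rate $\lambda$ and join the shorter queue, tossing a fair coin in case of a tie. Arrivals are Poisson and services are exponential. Let $\mathcal P$ be the set of positive rates such that
\[
\lambda_1<\nu_1,\qquad \lambda_2<\nu_2,\qquad \lambda_1+\lambda_2+\lambda<\nu_1+\nu_2 .
\]
On $\mathcal P$, the pair of queue lengths has a unique stationary distribution $\varpi$.

\begin{thm}\label{thm:queue}
For Lebesgue-almost all rates in $\mathcal P$, none of the series
\[
\sum_n\varpi(n,n)q^n,\quad \sum_n\varpi(n,0)q^n,\quad \sum_n\varpi(0,n)q^n,\quad \sum_{m,n}\varpi(m,n)q^{\min(m,n)}
\]
has a closed form.
\end{thm}

The Brownian model lives in a wedge, convex or not, which is the union of two sectors $S_1,S_2$ of opening less than $\pi$. In $S_j$ it has drift $\mu_j$ and covariance $\Sigma_j$, and it is reflected in the direction $R_j$ on the outer side of $S_j$. See Section~\ref{sec:BM} for the precise definition.

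\begin{thm}\label{thm:BM}
Fix the sectors and the covariance matrices, and let $(\mu_1,\mu_2)$ lie outside a certain proper algebraic subset of $\R^4$. For all reflection vectors and every stationary version of the process, one of the following holds.
\begin{enumerate}
\item In each sector, the stationary density is a finite sum of products of polynomials and exponentials.
\item The Laplace transforms of the boundary measures on the two outer sides and on the interface have no closed form.
\end{enumerate}
Given $R_1$, case {\rm(1)} requires the direction of $R_2$ to lie in a countable set which does not depend on the drifts, see \eqref{eq:DM}.
\end{thm}

The Brownian JSQ model is the normally reflected process in $\R_+^2$ given by
\begin{equation}\label{eq:BJSQ}
dZ^i_t=\bigl(\lambda\mathbf 1_{\{Z^i_t<Z^{3-i}_t\}}-\nu_i\bigr)dt+\sigma_i\,dW^i_t+dL^i_t,\qquad i=1,2,
\end{equation}
where $W^1,W^2$ are independent, $\sigma_i,\nu_i>0$ and $0<\lambda<\nu_1+\nu_2$. If $\sigma_1=\sigma_2=\sigma$, the drift is a gradient and the stationary density is proportional to $\exp\{2(\lambda\min(z_1,z_2)-\nu_1z_1-\nu_2z_2)/\sigma^2\}$.

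\begin{coro}\label{coro:BJSQ}
Let $\sigma_1\neq\sigma_2$. For $(\nu_1,\nu_2,\lambda)$ outside a proper algebraic set, the stationary Laplace transform of $\min(Z^1,Z^2)$ has no closed form.
\end{coro}

All three statements follow from one dichotomy, Theorem~\ref{thm:main}, which holds under the explicit conditions (N1)--(N3) of Section~\ref{sec:NR}. We do not classify the parameters which violate these conditions. Nor do we exclude representations by infinite series of iterated integrals, such as the Fredholm expansion in \cite{FFR}.

Continuation through uniformization is the classical tool of \cite{FIM}. It is also standard in the Sommerfeld--Malyuzhinets theory of diffraction by wedges, and continuation problems with two kernels appear in that field as well \cite{KA}. We take from difference Galois theory \cite{HS,DHR} the idea of deducing differential transcendence from a theorem of Cassidy. The main new step is the computation of the monodromy in Section~\ref{sec:general}. The paper is organized as follows.
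\begin{itemize}
\item Section~\ref{sec:models}: the two models and their common functional equations.
\item Section~\ref{sec:kernels}: the kernels, non-resonance, and continuation to a cut plane.
\item Section~\ref{sec:general}: continuation to further sheets, and proof of the dichotomy.
\item Section~\ref{sec:exc}: the rational and resonant cases are exceptional; proofs of the results above.
\end{itemize}

\section{The models and their functional equations}\label{sec:models}

Both models lead to a pair of equations
\begin{equation}\label{eq:FE}
V(q)+p_j\,U(q)=(-1)^j\bigl(K_j\Phi_j+C_j\,\ell_j(x_j)\bigr),\qquad j=1,2.
\end{equation}
The unknown functions $U,V$ belong to the interface, $\Phi_j$ to the sector $S_j$, and $\ell_j$ to its outer side. The kernel $K_j$ and the coefficients $p_j,C_j$ are explicit.

\subsection{The shortest queue}
Let $S_1=\{m>n\}$ and $S_2=\{m<n\}$ in $\Z_+^2$, and put $q=xy$, $x_1=x$, $x_2=y$. Define
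\begin{gather*}
\Phi_j=\sum_{S_j}\varpi(m,n)x^my^n,\qquad U(q)=\sum_{n\ge0}\varpi(n,n)q^n,\\
\ell_1(x)=\sum_{m\ge0}\varpi(m,0)x^m,\qquad \ell_2(y)=\sum_{n\ge0}\varpi(0,n)y^n .
\end{gather*}
Let $\Lambda$ be the sum of the five rates, $(a_1,b_1)=(\lambda_1,\lambda_2+\lambda)$ and $(a_2,b_2)=(\lambda_1+\lambda,\lambda_2)$. Set
\begin{gather*}
K_j=a_jx+b_jy+\frac{\nu_1}x+\frac{\nu_2}y-\Lambda,\qquad C_1=\nu_2\Bigl(1-\frac1y\Bigr),\qquad C_2=\nu_1\Bigl(1-\frac1x\Bigr),\\
p_1=\Bigl(\lambda_1+\frac\lambda2\Bigr)x+\frac{\nu_2}y,\qquad p_2=\Lambda-\Bigl(\lambda_2+\frac\lambda2\Bigr)y-\frac{\nu_1}x .
\end{gather*}

\begin{prop}
There is a power series $V$ with summable coefficients such that \eqref{eq:FE} holds for $0<|q|\le1$ and $0<|x_j|\le1$.
\end{prop}

\begin{proof}
Let $W_j(q)$ be the generating function of the stationary flow from $S_j$ into $(n,n)$. Integrate against $\varpi$ the generator applied to the bounded function $x^my^n\mathbf 1_{S_1}$. This gives
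\[
K_1\Phi_1+C_1\bigl(\ell_1-\varpi(0,0)\bigr)+p_1U-\nu_2\varpi(0,0)/y-W_1=0,
\]
which is \eqref{eq:FE} for $j=1$, with $V=-W_1-\nu_2\varpi(0,0)$. The case $j=2$ follows from the symmetric identity and from the balance equation on the diagonal, $W_1+W_2=\Lambda U-(\nu_1+\nu_2)\varpi(0,0)$.
\end{proof}

\subsection{Brownian motion in two glued sectors}\label{sec:BM}
Choose linear coordinates in which the interface is spanned by $e_0=(1,0)$ and $S_j=\R_+e_0+\R_+e_j$, with $e_1$ above and $e_2$ below the horizontal axis. Let $\Sigma_j$ be positive definite and $R_j\neq0$. A \emph{stationary version} of the process is a stationary continuous process $Z$ in $S_1\cup S_2$ such that
\[
dZ_t=\mu(Z_t)\,dt+\Sigma(Z_t)^{1/2}dW_t+R_1\,dL^1_t+R_2\,dL^2_t ,
\]
where $(\mu,\Sigma)=(\mu_j,\Sigma_j)$ on $S_j$, with either choice on the interface. The process $L^j$ is continuous and non-decreasing, $\E L^j_1<\infty$, and $dL^j$ is carried by the times at which $Z\in\R_+e_j\setminus\{0\}$. By the occupation formula, the law of $Z_0$ charges no line.

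Let $L^0$ be the local time of $Z^2$ at $0$. For $\theta=(q,p)$, put
\[
p_j=p,\qquad x_j=\langle\theta,e_j\rangle,\qquad K_j=\tfrac12\langle\theta,\Sigma_j\theta\rangle+\langle\mu_j,\theta\rangle,\qquad C_j=\langle R_j,\theta\rangle,
\]
and define
\[
\Phi_j=\E\bigl[e^{\langle\theta,Z_0\rangle};Z_0\in S_j\bigr],\quad
\ell_j(x_j)=\E\!\int_0^1\! e^{\langle\theta,Z_t\rangle}dL^j_t,\quad
U(q)=\frac12\E\!\int_0^1\! e^{qZ^1_t}dL^0_t .
\]
The Laplace transforms in Theorem~\ref{thm:BM} are $\ell_1$, $\ell_2$ and $U$.

\begin{prop}
There is a function $V$, holomorphic for $\Re q<0$ and $O(1+|q|^2)$ for $\Re q\le 0$, such that \eqref{eq:FE} holds for $\Re q\le0$ and $\Re x_j\le0$.
\end{prop}

\begin{proof}
Tanaka's formula gives $\E L^0_1<\infty$. Apply the It\^o--Tanaka formula to the bounded function $\exp(qz_1+pz_2^+-p'z_2^-)$ and take expectations. By stationarity,
\[
(K_1\Phi_1+C_1\ell_1)(q,p)+(K_2\Phi_2+C_2\ell_2)(q,p')+(p-p')U(q)=0 .
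\]
Hence $-(K_1\Phi_1+C_1\ell_1)(q,p)-pU(q)$ does not depend on $p$. Call it $V(q)$. Choosing $p$ such that $x_1=0$ gives the analyticity and the bound.
\end{proof}

\section{Kernels and meromorphic continuation}\label{sec:kernels}

\subsection{Uniformization}
We assume throughout that the mean drift in $S_j$ is parallel to neither side of $S_j$. In particular it is not zero.

\emph{Brownian model.} The affine map $\theta\mapsto\Sigma_j^{1/2}\theta+\Sigma_j^{-1/2}\mu_j$ sends the conic $K_j=0$ to a circle. The conic therefore has a trigonometric parametrization in which
\[
q=q_j(\omega)=c_j-d_j\cos\omega,\qquad x_j(\omega)=c'_j-d'_j\cos(\omega-\beta_j),\qquad d_j,d'_j>0 .
\]
In terms of the scalar product defined by $\Sigma_j^{-1}$, the number $\beta_j\in(0,\pi)$ is the opening of $S_j$, $c_j=-\mu_j\cdot e_0$ and $d_j=\|\mu_j\|\,\|e_0\|$. We put $l_j=c_j-d_j$, $r_j=c_j+d_j$, $H_j=\infty$ and $h(q)=\Re q$. Then $l_j<0<r_j$.

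\emph{Queue.} The equation $K_j=0$ reads $(a_j+\nu_2/q)x^2-\Lambda x+b_jq+\nu_1=0$. Its discriminant is
\begin{equation}\label{eq:disc}
\delta_j(q)=\Lambda^2-4(a_j+\nu_2/q)(b_jq+\nu_1)=4a_jb_j(q-l_j)(r_j-q)/q ,
\end{equation}
where $0<l_j<1<r_j$ because $\delta_j(1)=(a_j-\nu_1-b_j+\nu_2)^2>0$. The curve is elliptic. We parametrize it by the multiple $\omega$ of $\int_{l_j}^q dq/(q\sqrt{\delta_j})$ which equals $\pi$ at $r_j$. Then $q=q_j(\omega)$ is an even elliptic function with periods $2\pi$ and $2iH_j$. It maps the rectangle with vertices $0,\pi,\pi+iH_j,iH_j$ onto the upper half-plane, and these vertices to $l_j,r_j,\infty,0$.

We choose the sign of $\omega$ so that, for $\omega\in(0,\pi)$, $x_j(\omega)$ is the smaller of its two possible values. The minimum of $x_j$ on $[0,\pi]$ is attained at an interior point $\beta_j$. Since $x_j$ has order two, it is even about this critical point. We put $h(q)=\log|q|$, and always consider $\omega$ modulo $2iH_j$.

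\smallskip
The following properties hold in both models.
\begin{itemize}
\item The function $q_j$ is even and $2\pi$-periodic, and increases from $l_j$ to $r_j$ on $[0,\pi]$. The preimage of $[r_j,+\infty]$ consists of the lines $\Re\omega\in\pi+2\pi\Z$.
\item For $|\Im\omega|<H_j$, the sign of $\Im q_j(\omega)$ is that of $\sin(\Re\omega)\,\Im\omega$.
\item The coefficients $p_j$ and $C_j\not\equiv0$ are meromorphic in $\omega$ and algebraic in $q$. The values $p_j(\pm\omega)$ are conjugate quadratic irrationals over $\C(q)$, ramified at $l_j$ and $r_j$. For $q>r_j$ they are non-real complex conjugates.
\end{itemize}

The next lemma is of a classical kind and is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:strip}
For small $\eta>0$, there is a meromorphic function $A_j$ on the strip $-\eta<\Re\omega<\beta_j+\eta$ which equals $V+p_jU$ for $|\Re\omega|<\eta$, and $(-1)^jC_j\ell_j(x_j)$ for $|\Re\omega-\beta_j|<\eta$. In the Brownian model it is $O(1+|q_j|^2)$.

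Moreover, on each horizontal line, $h(q_j(\omega))$ is an increasing function of $|\Re\omega|\in[0,\pi]$. There is $\varepsilon>0$ such that
\begin{equation}\label{eq:drop}
h\bigl(q_j(2\beta_j-\omega)\bigr)\le h\bigl(q_j(\omega)\bigr)-\varepsilon\qquad\text{for }\beta_j+\eta\le\Re\omega<\pi .
\end{equation}
\end{lem}

\subsection{Non-resonance}\label{sec:NR}
From now on, $k=3-j$ denotes the other index. Our first condition is the following.
\begin{itemize}
\item[(N1)] The drifts are as above, and the branch points $l_1,r_1,l_2,r_2$ are distinct.
\end{itemize}
We number the sectors so that $r_2<r_1$, and write
\[
r_2=q_1(\varphi),\qquad r_1=q_2(\pi+i\tau_0),\qquad 0<\varphi<\pi,\quad 0<\tau_0<H_2 .
\]
In the \emph{nested} case $l_1<l_2$, we write $l_2=q_1(\psi)$ and $l_1=q_2(i\tau)$. In the \emph{interlaced} case $l_2<l_1$, we write $l_1=q_2(\psi)$ and $l_2=q_1(i\tau)$. Here $0<\psi<\pi$, and $\tau$ is positive and smaller than the relevant $H_j$.

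Let $E_j=q_j^{-1}(\{l_k,r_k\})$, which consists of four points modulo the periods. Define the finite sets
\[
D_j=\{2n\beta_j:n\in\Z,\ |n|\beta_j\le2\pi\},\qquad \Or_j=q_j(E_j+D_j),\qquad \Or^*=q_1(\varphi+D_1).
\]
The model is \emph{non-resonant} if it satisfies (N1) and the two conditions below.
\begin{itemize}
\item[(N2)] For $j=1,2$, no two of the four points of $E_j$ differ by an element of $D_j$, modulo the periods.
\item[(N3)] If $\pi/\beta_1$ or $\pi/\beta_2$ is an integer, then $\Or_1\cap\Or_2=\emptyset$, and there is no $\omega$ such that both $q_2(\omega)$ and $q_2(\omega+\pi)$ lie in $\Or^*$.
\end{itemize}

\subsection{Meromorphic continuation to the cut plane}
Put $\Omega=\C\setminus[r_2,\infty)$ and
\begin{align*}
\T_1&=\{-\pi<\Re\omega<\pi+2\beta_1\}\setminus\bigl((-\pi,-\varphi]\cup[\varphi+2\beta_1,\pi+2\beta_1)\bigr),\\
\T_2&=\{-\pi<\Re\omega<\pi+2\beta_2\}.
\end{align*}

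\begin{prop}\label{prop:cont}
Assume {\rm(N1)}. Then $U,V$ extend meromorphically to $\Omega$, and $A_j$ to $\T_j$. We have $A_j=V+p_jU$ whenever $|\Re\omega|<\pi$ and $q_j(\omega)\in\Omega$, and
\begin{equation}\label{eq:sym}
(A_j/C_j)(2\beta_j-\omega)=(A_j/C_j)(\omega)\qquad\text{on }\T_j .
\end{equation}
If $A_2$ is $2\pi$-periodic, then $U$ and $V$ are rational.
\end{prop}

\begin{proof}
Suppose that $U,V$ are meromorphic on $\Omega_t=\Omega\cap\{h<t\}$, as is the case for $t=0$. The formula $A_j=V+p_jU$ extends $A_j$ to $\{|\Re\omega|<\pi,\ q_j(\omega)\in\Omega_t\}$. Then \eqref{eq:sym} extends it to the mirror images of this set and of the strip of Lemma~\ref{lem:strip}. These extensions are consistent, since on each horizontal line they continue the same function along an interval.

If $\beta_j<\Re\omega<\pi$, then $|\Re(2\beta_j-\omega)|<\Re\omega$, so that $q_j(\omega)\in\Omega$ implies $q_j(2\beta_j-\omega)\in\Omega$. By \eqref{eq:drop}, $A_j$ is thus known whenever $0\le\Re\omega<\pi$ and $q_j(\omega)\in\Omega_{t+\varepsilon}$. Let $\omega_j(q)$ be the inverse of $q_j$ with real part in $(0,\pi)$. The linear system
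\begin{equation}\label{eq:system}
V+p_j(\omega_j)U=A_j(\omega_j),\qquad j=1,2,
\end{equation}
has non-zero determinant by (N1), and it extends $U,V$ to $\Omega_{t+\varepsilon}$. Iterating proves the first assertions.

Suppose that $A_2$ is $2\pi$-periodic. It is then meromorphic on $\C$, and the equations $A_2(\pm\omega)=V+p_2(\pm\omega)U$ express $U,V$ as even periodic functions of $\omega$. For the queue they are elliptic, hence rational in $q$.

In the Brownian model they are meromorphic in $q\in\C$, and it remains to prove polynomial growth. For large $q$ we have $\Re\omega_j=|\arg(-q)|+o(1)$. Assume polynomial growth for $|\arg(-q)|<\alpha$, as is the case for $\alpha=\pi/2$. Take $\eta<\min(\beta_1,\beta_2)$ and a large $q\in\Omega$ with $|\arg(-q)|<\alpha+\eta$. Either $\Re\omega_j<\beta_j+\eta$ and Lemma~\ref{lem:strip} bounds $A_j(\omega_j)$, or $|\Re(2\beta_j-\omega_j)|\le\Re\omega_j-2\eta$ and \eqref{eq:sym} does. All coefficients in \eqref{eq:sym} and \eqref{eq:system} are algebraic, so the growth is polynomial in the larger sector. Finitely many steps cover all directions.
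\end{proof}

\section{The general asymmetric case}\label{sec:general}

\subsection{Sketch of the approach}
This section is devoted to the following result, valid for both models.

\begin{thm}\label{thm:main}
Assume that the model is non-resonant. Then either $U$ and $V$ are rational, or none of the functions $\ell_1$, $\ell_2$ and $\alpha U+\alpha'V$, with $(\alpha,\alpha')\in\C(q)^2\setminus\{0\}$, has a closed form.
\end{thm}

We do not describe the whole Riemann surface of $U$. The steps are as follows.
\begin{itemize}
\item Follow four germs along four loops which stay close to the real axis (Proposition~\ref{prop:loops}).
\item Extract two combinations of these germs on which two composite loops act linearly (Proposition~\ref{prop:matrices}).
\item Show that the resulting group is too large to preserve a differential equation.
\end{itemize}

\subsection{Continuation beyond the cut}
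Fix a real base point $q_0<r_2$, as close to $r_2$ as needed. Then $\omega_1^0=\omega_1(q_0)$ is just below $\varphi$, and $\omega_2^0=\omega_2(q_0)$ is just below $\pi$. Introduce the germs at $q_0$
\[
p_j^\pm=p_j(\pm\omega_j),\qquad F(p)=V+pU,\qquad \rho_j=\frac{p_j^--p_k^+}{p_j^+-p_k^+},
\]
where $p$ is an indeterminate. The four germs $p_1^\pm,p_2^\pm$ are distinct by (N1). Since $F$ is affine, $F(p_j^-)=\rho_jF(p_j^+)+(1-\rho_j)F(p_k^+)$.

Take $\omega=\omega_j$ as the variable and write $w=\omega_k$, so that $q_k(w)=q_j(\omega)$. In the strip $|\Im\omega|<H_j$, the branch points of $w$ are the points of $E_j$. With $\gamma_j(\omega)=C_j(\omega+2\beta_j)/C_j(-\omega)$, equation \eqref{eq:sym} gives, near $\omega_j^0$,
\begin{equation}\label{eq:rec}
A_j(\omega+2\beta_j)=\gamma_j(\omega)A_j(-\omega)=\gamma_j(\omega)\bigl[\rho_jA_j(\omega)+(1-\rho_j)A_k(w)\bigr].
\end{equation}

\begin{rem}
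When the two kernels have the same branch points, as in \cite{FFR} or in the symmetric queue, we have $w=\omega$. Then \eqref{eq:rec} continues $A_1$ and $A_2$ meromorphically to the whole plane, and $U$ is solvable. So (N1) cannot be omitted from Theorem~\ref{thm:main}.
\end{rem}

A \emph{track} is a path which starts at $\omega_j^0$, runs to the right along the real axis, and may end with a vertical segment shorter than $H_j$. It may avoid finitely many points by small detours. As $\omega$ describes a track, we call $\omega-2n\beta_j$, for $n\ge1$, the $n$th \emph{follower}, from the moment when it passes $\omega_j^0$. Let $w_n$, $\gamma_{(n)}$ and $\rho_{(n)}$ be the continuations of $w$, $\gamma_j$ and $\rho_j$ along the path of this follower, and let $G_n=\prod_{m=1}^n\gamma_{(m)}\rho_{(m)}$.

Substitute \eqref{eq:rec} each time a new follower appears. When there are $N$ followers, we obtain
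\begin{equation}\label{eq:unroll}
A_j(\omega)=G_N\,A_j(\omega-2N\beta_j)+\sum_{n=1}^NG_{n-1}\gamma_{(n)}\bigl(1-\rho_{(n)}\bigr)A_k(w_n).
\end{equation}
The last follower has real part in $[\omega_j^0,\omega_j^0+2\beta_j)$, so it lies in $\T_j$. This proves the following lemma.

\begin{lem}\label{lem:track}
The function $A_j$ continues meromorphically along any track on which no follower meets $E_j$ and all the $w_n$ remain in $\T_k$.
\end{lem}

We shall repeatedly use the fact that $w_n$ cannot leave the strip $|\Re w|<\pi$ while the corresponding value of $q$ stays in $\Omega$.

\subsection{Four loops}
For $n\ge0$, let $\varphi_n=\varphi+2n\beta_1$ and $\varphi'_n=2\pi-\varphi+2n\beta_1$. We define a track $\mathfrak p$ for $j=1$, from $\omega_1^0$ to $2\pi+\omega_1^0$. It makes small half-circles around $\pi$, $2\pi$, and the finitely many points at which one of the functions considered below may branch. The sides are chosen as follows.
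\begin{enumerate}
\item[(a)] If $2n\beta_1<\pi$, the track passes above $\varphi_n$ and below $\varphi'_n$. Otherwise it passes below $\varphi_n$ and above $\varphi'_n$.
\item[(b)] Its first part, from $\omega_1^0$ to $2\pi-\omega_1^0$, is invariant under $\omega\mapsto2\pi-\omega$, except for the half-circle at $\pi$.
\item[(c)] At $\pi$ and $2\pi$ the side is arbitrary. At the remaining points we take the side which $q_1$ maps to the upper half-plane.
\end{enumerate}
These rules are compatible. Indeed, by (N2), the points $\varphi_n$, $\varphi'_n$ on the track are distinct and differ from $\pi$, $2\pi$ and, in the nested case, $2\pi\pm\psi$. Also $\varphi_n\neq2\pi-\varphi_m$.

We now define four loops based at $q_0$.
\begin{itemize}
\item The loop $s_1$ is the image under $q_1$ of the first part of $\mathfrak p$. It passes above $r_2$, turns around $r_1$ and returns the same way.
\item The loop $s_2$ is a small circle around $r_2$.
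\item The loop $t_1$ is the image of the remaining part of $\mathfrak p$. It turns around $l_1$. In both directions it passes above all other special points, except possibly some points of $\Or^*$.
\item The loop $t_2$ follows $t_1$ until it reaches $l_2$. In the interlaced case it passes above $l_1$ and goes on along the real axis, with small detours. It turns around $l_2$ and returns the same way.
\end{itemize}
Both $s_j$ and $t_j$ exchange $p_j^\pm$ and fix $p_k^\pm$. We write $f^g$ for the continuation of $f$ along $g$, and compose loops from left to right. Consider the four germs
\[
A_j^+=A_j(\omega_j)=F(p_j^+),\qquad A_j^-=A_j(2\pi-\omega_j),
\]
where $A_1$ is continued along $\mathfrak p$.

\begin{prop}\label{prop:loops}
These germs are well defined, and the following holds for $j=1,2$.
\begin{enumerate}
\item[(i)] The loop $s_j$ exchanges $A_j^\pm$ and fixes $A_k^\pm$.
\item[(ii)] The loop $t_j$ sends $A_j^+$ to $F(p_j^-)$ and fixes $A_k^\pm$.
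\item[(iii)] The germ $A_j^-$ continues along $t_j$, and $(A_j^-)^{t_j}-\Pi_jF(p_j^-)$ is fixed by $s_k$. Here $\Pi_j=0$ unless $N=\pi/\beta_j$ is an integer, in which case $\Pi_j$ is the algebraic germ $\gamma_j(\omega_j)\,G_{N-1}(2\pi+\omega_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
The arguments of $A_1^+$ and $A_2^+$ stay in $\T_1$ and $\T_2$ along all four loops, except for $A_1^+$ along $s_1$, where the argument follows $\mathfrak p$. The argument of $A_2^-$ stays in $\T_2$ along $s_1$ and $s_2$. It remains to check the other continuations, and then to examine the points around which the loops turn.

\emph{Step 1: continuation of $A_1$.} Along $\mathfrak p$, the $n$th follower passes $\varphi$ when $\omega=\varphi_n$, and passes $2\pi-\varphi$ when $\omega=\varphi'_n$. In between, its value of $q$ is near $[r_2,r_1]$, so $w_n$ is near the line $\Re w=\pi$, inside $\T_2$. By (a), the follower passes these two points on opposite sides, that is, symmetrically under $\omega\mapsto2\pi-\omega$. Hence $w_n$ retraces its way and returns to the strip $|\Re w|<\pi$. It stays there, since the follower does not reach $2\pi+\varphi$. Lemma~\ref{lem:track} therefore applies to $\mathfrak p$.

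In the interlaced case, $t_2$ takes the argument of $A_1^-$ along $\mathfrak p$ to $2\pi$, and then down to $2\pi-i\tau$. Consider a follower whose real part $2\pi-2n\beta_1$ lies in $(\varphi,2\pi-\varphi)$.
\begin{itemize}
\item If $2n\beta_1<\pi$, then $\Im w_n>0$ by (a), and the follower's value of $q$ enters the upper half-plane.
\item If $2n\beta_1\ge\pi$, then $\Im w_n<0$, and this value enters the lower half-plane or moves along $[r_1,\infty)$.
\end{itemize}
In each case $w_n$ enters the strip $|\Re w|<\pi$ or stays near the line $\Re w=\pi$. For the other followers, $q$ stays in $\Omega$. So Lemma~\ref{lem:track} applies again.

\emph{Step 2: continuation of $A_2$.} The argument of $A_2^-$ describes the following tracks for $j=2$. Along $t_1$, it goes to $2\pi-\psi$ (interlaced case), or to $2\pi$ and down to $2\pi-i\tau$ (nested case), and comes back. Along $t_2$ it goes to $2\pi+\omega_2^0$. If $s_1$ is performed next, it goes on to $3\pi$, up to $3\pi+i\tau_0$, and back.

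On the horizontal parts, the followers lie near $[\omega_2^0,3\pi-2\beta_2]$. Their values of $q$ stay in $\Omega$, except near the position $\pi$, where $w_n$ is near $\varphi\in\T_1$. On the vertical parts, these values stay in $\Omega$ unless the follower has real part $\pi$. Thus $w_n\in\T_1$, with two exceptions. One is $2n\beta_2=2\pi$ on the vertical part at $3\pi$, which is treated in Step~3. The other is $2n\beta_2=\pi$ on the vertical part at $2\pi$.

In the latter case (N3) is in force. As $q=q_2(it)$ moves from $l_2$ to $l_1$, the follower's value $q'=q_2(\pi-it)$ moves to the right from $r_2$. So $w_n$ runs along $[\varphi,\pi]$, and possibly on along the line $\Re w=\pi$. By (N2) and (N3), we never have both $q\in\Or^*\cup\{l_1\}$ and $q'\in\Or^*\cup\{r_1\}$. Hence $q'$ passes below the points of $\Or^*\cup\{r_1\}$, in both directions, and does not end at one of them. Now $A_1$ is meromorphic in the lower half of $\T_1$. By Lemma~\ref{lem:track}, it continues from there across every point of $[\varphi,\pi]$ other than the $\varphi_m$, $m\ge1$. The term $A_1(w_n)$ in \eqref{eq:unroll} therefore continues along $t_1$ and returns to its initial germ.

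\emph{Step 3: the turning points.} When $s_1$ turns around $r_1$, the arguments of $A_1^\pm$ are near $\pi$. If a follower $\pi-2n\beta_1$ were a point $e\in E_1$, then $e$ and $-e$ would differ by $4n\beta_1$, contrary to (N2). So $A_1$ is meromorphic at $\pi$, and $s_1$ exchanges $A_1^\pm$. Similarly $s_2$ exchanges $A_2^\pm$, since $\pi\in\T_2$.

When $s_k$ or $t_k$ turns around its branch point, the argument of $A_j^-$, or of $(A_j^-)^{t_j}$, turns around a point $e\in E_j$. By (N2), a follower $e-2n\beta_j$ can lie in $E_j$ only if $2n\beta_j\in2\pi\Z$. Followers have real part at least $\omega_j^0$. So this requires $n=N=\pi/\beta_j$, and $e=2\pi+\varphi$ or $e=3\pi+i\tau_0$. In all other cases $A_j$ is meromorphic at $e$, and the loop fixes the germ. This proves (i), (ii), and (iii) when $\pi/\beta_j$ is not an integer.

If $N=\pi/\beta_j$ is an integer, write \eqref{eq:unroll} at $\omega=2\pi+\omega_j$ with $N-1$ followers. By \eqref{eq:rec}, its first term is $G_{N-1}A_j(\omega_j+2\beta_j)=\Pi_jF(p_j^-)$. The remaining sum involves only the followers $n<N$, so it is fixed by $s_k$.
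\end{proof}

\subsection{Two monodromy matrices}
Let $F_j(p)$ be the affine function of $p$ such that $F_j(p_j^\pm)=A_j^\pm$. Put
\[
\Delta(p)=F_1(p)-F_2(p)=\xi(p)\,\mathbf d,\qquad \xi(p)=(1,p),
\]
where $\mathbf d$ is a column of two germs. Define
\[
X_j=\Delta(p_j^+),\qquad \kappa_j=\Pi_j^{\,t_j^{-1}},\qquad g_j=t_js_kt_j^{-1}s_k,\qquad
\chi=\frac{(p_1^+-p_2^+)(p_1^--p_2^-)}{(p_1^+-p_2^-)(p_1^--p_2^+)} .
\]
Let $\K_0=\C(q,p_1^+,p_2^+)$ and $\K=\K_0(\kappa_1,\kappa_2)$. Since $\K$ is finite over $\C(q)$, there is $n_0\ge1$ such that $g_1^{n_0}$ and $g_2^{n_0}$ fix $\K$.

\begin{prop}\label{prop:matrices}
Continuation along $g_j^{n_0}$ sends $\mathbf d$ to $M_j\mathbf d$, where $M_j\in\mathrm{GL}_2(\K)$ has the left eigenvectors
\[
\xi(p_j^+)\quad\text{with eigenvalue }\chi^{n_0},\qquad \xi(p_j^-)-\kappa_j\xi(p_j^+)\quad\text{with eigenvalue }1 .
\]
The function $\chi$ is not constant, and $M_1,M_2$ have no common eigenvector.
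\end{prop}

\begin{proof}
By Proposition~\ref{prop:loops}, the coefficients of $F_k$ are fixed by $s_1$, $s_2$ and $t_j$. The affine function $F-F_k$ vanishes at $p_k^+$, so its value at $p_j^-$ is $\rho_j$ times its value at $p_j^+$. Since $X_j=\pm(F-F_k)(p_j^+)$, we obtain
\[
X_j^{s_k}=X_j,\qquad X_j^{t_j}=\rho_jX_j .
\]
The loops $t_j^{\pm1}$ send $\rho_j$ and $\rho_j^{s_k}$ to their inverses, so $t_j^{-1}$ also sends $X_j$ to $\rho_jX_j$. Along the four factors of $g_j$, we thus have
\[
X_j\longmapsto\rho_jX_j\longmapsto\rho_j^{s_k}X_j\longmapsto\frac{\rho_j}{\rho_j^{s_k}}X_j\longmapsto\frac{\rho_j^{s_k}}{\rho_j}X_j=\chi X_j .
\]

By (N2), no branch of $\Pi_j$ is ramified over $r_k$, so $s_k$ fixes $\Pi_j$ and $\kappa_j$. It therefore fixes $Y_j=\Delta(p_j^-)-\kappa_jX_j$. By Proposition~\ref{prop:loops}(iii), it also fixes
\[
Y_j^{t_j}=\pm\bigl[(A_j^-)^{t_j}-\Pi_jF(p_j^-)-F_k(p_j^+)+\Pi_jF_k(p_j^-)\bigr].
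\]
Hence $g_j$ fixes $Y_j$, which proves the first assertion.

We have $\chi^{s_1}=1/\chi$, so a constant $\chi$ would equal $\pm1$. It is not $1$, being the cross-ratio of four distinct germs. It is not $-1$, since for real $q>r_1$ both pairs $p_j^\pm$ are complex conjugate and $\chi$ is a quotient of squared moduli.

Suppose that $\kappa_j\neq0$, and take $e\in E_j$. At $\omega=e+2\beta_j$, exactly one factor of $G_{N-1}(\omega)$ branches, by (N2). Turning around this point multiplies that factor by a branch of $\chi$, which is not $1$. So $\kappa_j$ is ramified over $q_j(e+2\beta_j)\in\Or_j$. By (N2) and (N3), this point lies outside $\Or_k\cup\{l_k,r_k\}$, so $\K_0(\kappa_k)$ is unramified over it. Thus $\kappa_j\neq0$ implies $\kappa_j\notin\K_0(\kappa_k)$.

If an eigenvector of $M_1$ were proportional to one of $M_2$, each $\kappa_j$ occurring in this relation would belong to $\K_0(\kappa_k)$, and would therefore vanish. Two of the vectors $\xi(p_1^\pm),\xi(p_2^\pm)$ would then be proportional, which is false.
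\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $X_1=0$, then $F=F_2$. Evaluating at $p_2^-$ gives $A_2(-\omega_2)=A_2(2\pi-\omega_2)$, so $U,V$ are rational by Proposition~\ref{prop:cont}. From now on, assume $X_1\neq0$.

Chains of subgroups as in Definition~\ref{def:cf} can be intersected, conjugated and pulled back by homomorphisms. Hence solvable germs form a differential field, stable under continuation and under algebraic changes of variable. The same is then true of closed forms. We may move $q_0$ and the loops slightly so as to avoid any given countable set.

\emph{Reduction to $X_1$.} We have $F(p)=F_2(p)+X_1(p-p_2^+)/(p_1^+-p_2^+)$. For $f=\alpha U+\alpha'V$, this gives
\[
f^{s_2}-f=(\alpha-\alpha'p_1^+)\Bigl(\frac1{p_1^+-p_2^-}-\frac1{p_1^+-p_2^+}\Bigr)X_1 .
\]
The factor of $X_1$ is algebraic and non-zero. So if $f$ has a closed form, then $X_1$ has one. If $\ell_j$ has a closed form, then so do $F(p_j^+)=\pm C_j\ell_j(x_j)$ and its continuation $F(p_j^-)$, and hence $U$. It suffices therefore to show that $X_1$ has no closed form.

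\emph{The group.} Let $\U$ be a differentially closed field containing the meromorphic germs at $q_0$, and let $\mathcal C$ be its field of constants. Closures will refer to the Kolchin topology, whose closed sets are the zero sets of differential polynomials. We use Cassidy's theorem \cite[Prop.~42]{Ca}: \emph{a Kolchin-closed, Zariski-dense subgroup of $\SL_2(\U)$ is either $\SL_2(\U)$ or conjugate to $\SL_2(\mathcal C)$.}

Let $G$ be generated by $M_1$ and $M_2$. Since $\chi$ is not a root of unity, the Zariski closure of $G$ contains two non-scalar tori with no common eigenvector. By the Lie--Kolchin theorem its identity component is not solvable, so it contains $\SL_2$. Thus $[G,G]$ is Zariski-dense in $\SL_2$. If its Kolchin closure were conjugate to $\SL_2(\mathcal C)$, then conjugation by $M_1$ would preserve the $\mathcal C$-span of this group, and would have constant eigenvalues. But one of these eigenvalues is $\chi^{n_0}$. So the closure of $G$ contains $\SL_2(\U)$.

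\emph{Conclusion.} Suppose that $P(X_1)=0$ for a non-zero differential polynomial $P$ with solvable coefficients. Let $\Gamma_0$ be the free group on the two loops $g_1^{n_0},g_2^{n_0}$. It acts on $\mathbf d$ through a homomorphism onto $G$. There is a chain $\Gamma_0\triangleright\Gamma_1\triangleright\dots\triangleright\Gamma_m$, with abelian or finite quotients, such that $\Gamma_m$ fixes the coefficients of $P$.

The closures of the images of the $\Gamma_i$ form a chain of the same kind. The group $\SL_2(\U)$ has no non-trivial abelian or finite quotient, so by induction it lies in all of them. Continuing the equation $P(X_1)=0$ along $\Gamma_m$, and passing to the closure, we obtain
\[
P\bigl(\xi(p_1^+)M\mathbf d\bigr)=0\qquad\text{for all }M\in\SL_2(\U).
\]
Since $\mathbf d\neq0$, the argument takes every value in $\U$. Hence $P=0$, a contradiction. \qed

\section{The rational case and the resonant case}\label{sec:exc}

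\subsection{Proof of Theorem~\ref{thm:BM}}\label{sec:proofBM}
The angles $\beta_j$ do not depend on the drifts. If $q_j(\omega)=b$, then
\[
q_j(\omega+\vartheta)=b\cos\vartheta+\tfrac12(l_j+r_j)(1-\cos\vartheta)\pm\sin\vartheta\,\sqrt{(b-l_j)(r_j-b)} .
\]
For $\vartheta\notin2\pi\Z$, this algebraic function depends non-trivially on each of $l_j$ and $r_j$. We deduce that each possible resonance is a non-trivial algebraic relation between the four branch points.
\begin{itemize}
\item A failure of (N2) equates this function, for $b\in\{l_k,r_k\}$, with $l_k$ or $r_k$.
\item In a coincidence between points of $\Or_1$ and $\Or_2$, by (N1) one of the two shifts, say the one for $q_j$, is not in $2\pi\Z$. That side depends on both $l_j$ and $r_j$, while the other side involves only one of them.
\item The last condition in (N3) fails when two points of $\Or^*$ add up to $l_2+r_2$, and $\Or^*$ does not depend on $l_2$.
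\end{itemize}
There are finitely many such relations. The pair $(c_j,d_j)$ is algebraic in $\mu_j$ and fills an open set. So the resonant drifts lie in a proper algebraic set.

Outside this set, Theorem~\ref{thm:main} gives case (2) unless $U,V$ are rational. Suppose that they are. Then $\ell_j(x_j(\omega))$ is rational in $e^{i\omega}$ and even about $\beta_j$, so $\ell_j$ is rational. By \eqref{eq:FE}, $K_j\Phi_j$ is a rational function, with denominator of the form $Q(q)\widetilde Q(x_j)$, which vanishes on the irreducible conic $K_j=0$. Hence $\Phi_j$ has the same denominator. It tends to $0$ as either $q$ or $x_j$ tends to $-\infty$, because the sides of $S_j$ carry no mass. A partial fraction expansion in $q$ and $x_j$ now gives case (1).

Finally, $U$ and $V$ cannot both vanish, since $\Phi_1$ and $\Phi_2$ would vanish too. So $(qU,V)\sim(u,v)q^{-n}$ at infinity, for some integer $n$ and some $(u,v)\in\R^2\setminus\{0\}$. Let $\xi_j=(1,\zeta_j)$ be an asymptotic direction of the conic $K_j=0$; the number $\zeta_j$ is not real. Comparing leading terms in $V+pU=\pm C_j\ell_j$ gives
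\begin{equation}\label{eq:DM}
\frac{\langle R_j,\xi_j\rangle}{\langle e_j,\xi_j\rangle^{n+1}}\in\R\,(v+\zeta_ju),\qquad j=1,2 .
\end{equation}
For each $n$, the vector $R_1$ determines $(u,v)$ up to a real factor, and hence the direction of $R_2$. \qed

\subsection{Proof of Corollary~\ref{coro:BJSQ}}
The process \eqref{eq:BJSQ} is obtained by Girsanov's theorem from two independent reflected Brownian motions, so it avoids the origin. The Lyapunov function $|z|^2$ provides a stationary version. Take $S_1=\{z_2\le z_1\}$, $S_2=\{z_1\le z_2\}$, the interface direction $(1,1)$, and put $u_i=2/\sigma_i^2$.

We have $c_1-c_2=\lambda(u_1-u_2)/2$. The numbers $d_1,d_2$ are proportional to the distances from $(\nu_1,\nu_2)$ to $(0,\lambda)$ and $(\lambda,0)$ in the metric $\Sigma^{-1}$. So $(c_1-c_2,d_1,d_2)$ fills an open set. The relations of Section~\ref{sec:proofBM} are invariant under translations of $q$, so resonance is confined to a proper algebraic set.

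We next show that case (1) of Theorem~\ref{thm:BM} implies
\begin{equation}\label{eq:plane}
\lambda(u_1-u_2)^2=(u_1+u_2)(u_1\nu_1+u_2\nu_2).
\end{equation}
In that case, the density $\varpi$ is analytic on each closed octant. Integration by parts in the stationarity equation shows that $\varpi$ is continuous, and that the probability current is divergence-free and tangent to the axes. The current thus has a continuous, piecewise smooth stream function $\Psi$, vanishing on the axes:
\begin{equation}\label{eq:stream}
\partial_1\varpi=v_1\varpi+u_1\partial_2\Psi,\qquad \partial_2\varpi=v_2\varpi-u_2\partial_1\Psi .
\end{equation}
Here $(v_1,v_2)=(-u_1\nu_1,u_2(\lambda-\nu_2))$ on $S_1$. On $S_2$ it is replaced by $(v_1',v_2')=(u_1(\lambda-\nu_1),-u_2\nu_2)$.

We have $\varpi(0)>0$. Otherwise the lowest-order term of $\varpi$, reflected in the axes, would be a non-zero, non-negative solution of $(\sigma_1^2\partial_1^2+\sigma_2^2\partial_2^2)f=0$ vanishing at the origin. Normalize $\varpi(0)=1$, and write $\Psi=z_2(a+bz_1+cz_2)+O(|z|^3)$ on $S_1$. Equality of the mixed derivatives in \eqref{eq:stream} gives $c=v_2a/2$. With $v=v_1+v_2$, we find, up to $O(t^3)$,
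\begin{align*}
\Psi(t,t)&=at+(b+v_2a/2)t^2,\\
\varpi(t,t)&=1+(v+u_1a)t+\bigl(v^2+(v+v_2)u_1a+(u_1-u_2)b\bigr)t^2/2 .
\end{align*}
On $S_2$ the same formulas hold for $-\Psi$ and $\varpi$, with primes on $a,b,v,v_i$ and the indices exchanged. Matching the two expansions gives
\begin{gather*}
a'=-a,\qquad b+b'=(v_1'-v_2)a/2,\qquad (u_1+u_2)a=v'-v=\lambda(u_1-u_2)\neq0,\\
v'^2-v^2=(v+v_2)u_1a+(v'+v_1')u_2a+(u_1-u_2)(b+b').
\end{gather*}
Dividing the last equation by $a$ yields $2(u_2v+u_1v')=(u_1+u_2)(v_2+v_1')$, which is \eqref{eq:plane}.

The Laplace transform of $\min(Z^1,Z^2)$ is $\Phi_1|_{x_1=0}+\Phi_2|_{x_2=0}$. By \eqref{eq:FE}, it equals $\alpha U+\alpha'V$ plus a rational function, with $\alpha,\alpha'$ rational and $\alpha'=K_2^{-1}|_{x_2=0}-K_1^{-1}|_{x_1=0}$. This coefficient is non-zero because $\sigma_1\neq\sigma_2$. Theorem~\ref{thm:main} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:queue}}

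\emph{Almost surely, $\pi/\beta_j$ is not an integer.} The angle $\beta_1$ is a real-analytic function of $(a_1,b_1,\nu_1,\nu_2)$ on a convex open set. As $(a_1,b_1)\to(\nu_1,\nu_2)$, the real oval $\{K_1=0,\ x,y>0\}$ shrinks to a point. In logarithmic coordinates, centred and rescaled, it converges to the ellipse $\nu_1X^2+\nu_2Y^2=1$, and $\omega$ converges to its angular parameter. So $\beta_1\to\arctan\sqrt{\nu_1/\nu_2}$, and $\beta_1$ is not constant. The same holds for $\beta_2$.

\emph{Almost surely, {\rm(N1)} and {\rm(N2)} hold.} The condition on the drifts removes four hyperplanes. Fix $K_1$, and let $\lambda$ vary in $[0,b_1)$ with $\lambda_2=b_1-\lambda$. By \eqref{eq:disc}, $l_2$ and $r_2$ are the roots of
\[
(a_1+\lambda+\nu_2/q)\bigl((b_1-\lambda)q+\nu_1\bigr)=\Lambda^2/4 .
\]
They are analytic in $\lambda$, and equal $l_1,r_1$ at $\lambda=0$. A given $q$ is a root for at most two values of $\lambda$. So, apart from finitely many $\lambda$, the four branch points are distinct and no pair $\pm e$ in $E_1$ violates (N2).

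Any other violation for $j=1$ puts $(l_2,r_2)$ on the algebraic curve $\{(q_1(\omega),q_1(\omega+\vartheta))\}$, for some $\vartheta\in D_1$. If this happened for uncountably many $\lambda$, it would happen for all $\lambda$. The value $\lambda=0$ would force $\vartheta\equiv\pi$. Since $q_1(\omega)q_1(\omega+\pi)$ has neither zeros nor poles, $l_2r_2$ would be constant. But $l_2r_2=\nu_1\nu_2/((a_1+\lambda)(b_1-\lambda))$. Fubini's theorem, and the symmetric argument for $j=2$, prove the claim.

\emph{Almost surely, $U$ is not rational.} On $\mathcal P$, and also when $\lambda_1=\lambda_2=0$, the generator applied to $m^2+n^2$ is at most $C-\varepsilon(m+n)$ for some $C,\varepsilon>0$. So the Euclidean norm has uniformly negative drift outside a finite set. Since the jumps are bounded, the uniformized chain has a spectral gap in an exponentially weighted $\ell^\infty$ space \cite[Chap.~16]{MT}. The generator is bounded on this space and linear in the rates. By perturbation of a simple isolated eigenvalue, each $\varpi(n,n)$ is real-analytic in the rates, including at $\lambda_1=\lambda_2=0$.

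By Kronecker's criterion, $U$ is rational if and only if the Hankel matrix of its coefficients has finite rank. If this happened on a set of positive measure, then all minors of some fixed size would vanish on a set of positive measure, hence on the whole convex set $\mathcal P$. So $U$ would be rational for $\lambda_1=\lambda_2=0$ and $\nu_1=\nu_2$. In that classical case, however, $U$ has infinitely many poles \cite{FM,AWZ1}.

Theorem~\ref{thm:main} now shows that, almost surely, $U$, $\ell_1$ and $\ell_2$ have no closed form. The fourth series is $U+\Phi_1(1,q)+\Phi_2(q,1)$. By \eqref{eq:FE}, it equals $\alpha U+\alpha'V$ plus a rational function, where $\alpha'=1/K_2(q,1)-1/K_1(1,q)$ is non-zero when $\nu_1\neq\nu_2$. So it has no closed form either. \qed

\appendix
\section{Proof of Lemma~\ref{lem:strip}}\label{app}

We drop the index $j$. It is enough, for the first assertion, to prove the following two facts.
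\begin{itemize}
\item For small $\eta$, we have $h(q)<0$ when $|\Re\omega|<\eta$, and $h(x)<0$ when $|\Re\omega-\beta|<\eta$.
\item At every point of the strip $0\le\Re\omega\le\beta$, with at most one exception, $h(q)<0$ or $h(x)<0$.
\end{itemize}
Indeed, we then define $A$ as $V+pU$ where $h(q)<0$, and as $(-1)^jC\ell(x)$ where $h(x)<0$. The two formulas agree on the overlap, by \eqref{eq:FE}. Both are bounded near the exceptional point, which is therefore removable. The bound in the Brownian model follows from the bounds on $U$, $V$ and $\ell$.

\emph{Brownian model.} Let $\omega_*\in\R$ be the parameter of the point $\theta=0$, so that
\[
q=d(\cos\omega_*-\cos\omega),\qquad x=d'\bigl(\cos(\omega_*-\beta)-\cos(\omega-\beta)\bigr).
\]
The assumption on the drift means that $\omega_*,\omega_*-\beta\notin\pi\Z$, which gives the first fact. For $\omega=a+ib$,
\[
\frac{\sin(\beta-a)}{d}\,\Re q+\frac{\sin a}{d'}\,\Re x=\sin\beta\,\bigl(\cos(\omega_*-a)-\cosh b\bigr).
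\]
This is negative unless $\omega\equiv\omega_*$, which gives the second fact. The monotonicity is clear, and \eqref{eq:drop} follows from
\[
\Re q(\omega)-\Re q(2\beta-\omega)=2d\sin\beta\,\sin(a-\beta)\cosh b .
\]

\emph{Queue.} By symmetry we take $j=1$. On the line $\Re\omega=0$ we have $q\in[0,l]$. The critical values of $x$ are the four positive roots of $(\Lambda-a_1x-\nu_1/x)^2=4b_1\nu_2$. On the line $\Re\omega=\beta$, $x$ moves between the two smallest, which are less than $1$ because $b_1\neq\nu_2$. This gives the first fact.

The discriminant $\delta(q)$ is real and non-positive only on $(0,l]\cup[r,\infty)$. Hence, for $0<\Re\omega<\pi$,
\[
x=\frac{2(b_1q+\nu_1)}{\Lambda+\sqrt{\delta(q)}}
\]
with the principal square root. So $x$ is holomorphic there, and it is the root of smaller modulus. If $|q|=1$ and $q\neq1$, then $|a_1+\nu_2/q|+|b_1q+\nu_1|<\Lambda$, and $|x|<1$ by Rouch\'e's theorem. The maximum principle on the compact set $\{0\le\Re\omega\le\beta,\ |q|\ge1\}$ shows that $|x|<1$ on this set, except possibly where $q=1$. This is the second fact.

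Finally, $\Re(q'/q)$ is non-negative on the sides of the rectangle with vertices $0,\pi,\pi+iH,iH$. The principal parts of $q'/q$ at the upper vertices, $2/(\omega-iH)$ and $-2/(\omega-\pi-iH)$, have positive real part inside. By the maximum principle, $\Re(q'/q)>0$ in the rectangle, which proves the monotonicity. The ratio $|q(2\beta-\omega)/q(\omega)|$ is therefore continuous and less than $1$ on the compact annulus $\beta+\eta\le\Re\omega\le\pi$. This gives \eqref{eq:drop}. \qed

\end{document}
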